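\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FLe}{\mathrm{FL}_{e}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Div}{\mathfrak D}
\newcommand{\Chain}{\mathsf c}
\newcommand{\odd}{\mathsf o}
\newcommand{\eveni}{\mathsf e_{\mathrm i}}

\begin{document}

\begin{frontmatter}

\title{Layerwise amalgamation of involutive commutative residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenei proved that, for each finite $n\geq1$, the Amalgamation Property holds for the idempotent-symmetric involutive commutative residuated chains that have exactly $n$ positive idempotents and divisible layer groups, in the odd case, in the even case, and for the two cases together.
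We give a simpler proof.
The layers are amalgamated independently of one another, with no regard to the transitions.
Each element is then replaced by the list of its images in the later layers, and these lists are ordered lexicographically.
The transitions of the amalgam are coordinate projections, so they are automatically well defined and order-preserving.
No pushout of direct systems and no simultaneous order-extension theorem is needed, and the resulting amalgam is strong.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Residuated lattices are the algebraic models of substructural logics \cite{GalatosEtAl}, and amalgamation in classes of these algebras is tied to interpolation in the logics \cite{MetcalfeMontagnaTsinakis}.
Among the known positive results are the Amalgamation Property for linearly ordered abelian groups \cite{PierceLattice,PierceAbelian} and strong amalgamation for odd Sugihara monoids \cite{GalatosRaftery}.
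The survey \cite{FussnerSantschi} covers the semilinear case.

Odd and even involutive commutative residuated chains include both the linearly ordered abelian groups and the odd Sugihara chains.
Jenei represented them by bunches, which are direct systems of linearly ordered abelian groups with some additional data, indexed by the positive idempotents \cite{JeneiRep,JeneiCat,JeneiDense}.
In \cite{JeneiAmalg} he showed that amalgamation fails for these chains, even for the idempotent-symmetric ones.
His positive theorem \cite[Theorem~5.3]{JeneiAmalg} says that it holds for idempotent-symmetric chains once the number of positive idempotents is fixed and finite and the layer groups are divisible.

The proof in \cite{JeneiAmalg} first forms the pushout of the two direct systems (Proposition~4.1 there).
It shows that the pushout layers are torsion-free and carry partial orders inducing the given ones (Lemma~4.5).
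It then extends all these partial orders to total orders in such a way that the transitions stay positive (Theorem~4.3).
This last step is proved twice: by Zorn's lemma for compatible families of cones, and by a backward induction that orders the kernels of the transitions, followed by compactness when there are infinitely many layers.

We show that the orders on different layers need not be coordinated at all.
Choose any strong amalgam $A_i$ of the $i$th layer groups, separately for each $i$.
Send an element $y$ of the $i$th layer to its \emph{trajectory}
$$
 (\sigma_{in}y,\ \dots,\ \sigma_{i,i+1}y,\ y)\in A_n\times\dots\times A_{i+1}\times A_i,
$$
where the $\sigma_{ij}$ are the transitions and the product is lexicographic.
On trajectories, every transition becomes the deletion of final coordinates.
This is one and the same map for the two algebras being amalgamated, and it preserves the order.
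The trajectories therefore generate an amalgam.
The only existence argument left concerns a single layer, and we prove it in full.

Several ingredients have earlier sources.
Amalgamating ordered abelian groups by ordering their group pushout goes back to Pierce \cite{PierceAbelian}, and the maximal-cone argument we use for it is classical; see \cite{Fuchs}.
The sum of the two positive cones, and the sum of the two distinguished subgroups, are used as in \cite[Lemma~4.5]{JeneiAmalg}.
The closest precedent for our lexicographic products is the backward induction mentioned above, which compares two elements first by their images under a transition.
It is applied there to a direct system that has already been constructed and partially ordered.
Here the lexicographic products supply the direct system and its order at once.
We use no result of \cite{JeneiAmalg}; we share with it the earlier representation theorem, through which the classes are defined.

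Section~\ref{sec:preliminaries} recalls the definitions and the representation.
Section~\ref{sec:one-layer} treats one layer, and Section~\ref{sec:positive} proves the theorem.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Algebraic setting}

An \emph{$\FLe$-chain} is an algebra $(X,\wedge,\vee,\cdot,\to,t,f)$ in which $(X,\wedge,\vee)$ is a totally ordered lattice, $(X,\cdot,t)$ is a commutative monoid, $f$ is a constant, and $xy\leq z$ is equivalent to $y\leq x\to z$.
Put $x'=x\to f$.
We consider only \emph{involutive} chains, those satisfying $x''=x$.
Such a chain is \emph{odd} when $f=t$, and \emph{even} when $t$ covers $f$.
It is \emph{idempotent-symmetric} when $x'$ is idempotent for every idempotent $x$; in that case $f=t'$ is idempotent.
A \emph{positive idempotent} is an element $u\geq t$ with $u^2=u$.

For $n\geq1$, let $\Sym_{\odd,n}^{\Chain}$ and $\Sym_{\eveni,n}^{\Chain}$ denote the classes of odd and of even idempotent-symmetric chains with exactly $n$ positive idempotents.

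\subsection{Amalgamation notions}

A \emph{V-formation} consists of two embeddings $\iota_1:\mathbf X\to\mathbf Y$ and $\iota_2:\mathbf X\to\mathbf Z$.
An \emph{amalgam} of it is an algebra $\mathbf W$ with embeddings $\mu_1:\mathbf Y\to\mathbf W$ and $\mu_2:\mathbf Z\to\mathbf W$ such that $\mu_1\iota_1=\mu_2\iota_2$.
It is \emph{strong} when $\mu_1(Y)\cap\mu_2(Z)=\mu_1\iota_1(X)$.
The \emph{(Strong) Amalgamation Property} for a class asks that V-formations of its members always have (strong) amalgams within the class.

\subsection{Ordered groups and lexicographic products}

An \emph{$o$-group} is a linearly ordered abelian group, written additively.
A homomorphism of $o$-groups is \emph{positive} if it preserves $\leq$.
It is an embedding precisely when it sends strictly positive elements to strictly positive elements.
Since $o$-groups are torsion-free, the divisible ones are vector spaces over $\mathbb Q$.

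The \emph{lexicographic product} of finitely many $o$-groups is their direct product, in which a nonzero tuple has the sign of its leftmost nonzero coordinate.
It is an $o$-group, and deleting final coordinates is a positive homomorphism.

\subsection{The layer-group representation}

\begin{definition}\label{def:bunch}
An \emph{$n$-layer bunch of type $\varepsilon\in\{\odd,\eveni\}$} consists of $o$-groups $G_1,\dots,G_n$, subgroups $H_i\leq G_i$, and positive homomorphisms $\sigma_{ij}:G_i\to G_j$ for $i\leq j$, called \emph{transitions}, such that
\begin{enumerate}[(B1),leftmargin=3em]
\item $\sigma_{ii}=\mathrm{id}$, and $\sigma_{jk}\sigma_{ij}=\sigma_{ik}$ for $i\leq j\leq k$;
\item $\sigma_{ij}(G_i)\subseteq H_j$ for $i<j$;
\item $H_1=G_1$ if $\varepsilon=\odd$.
\end{enumerate}
An \emph{embedding} between two $n$-layer bunches of the same type is a family of $o$-group embeddings $F_i:G_i\to\widetilde G_i$ that commute with the transitions and satisfy $F_i^{-1}(\widetilde H_i)=H_i$.
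\end{definition}

Condition (B3) is only a convention that lets us treat the two types together: in the literature, the first layer of an odd bunch has no distinguished subgroup.

\begin{theorem}[Jenei's representation]\label{thm:representation}
Let $n\geq1$ and $\varepsilon\in\{\odd,\eveni\}$.
The category $\Sym_{\varepsilon,n}^{\Chain}$, with embeddings as morphisms, is equivalent to the category of $n$-layer bunches of type $\varepsilon$ and their embeddings.
The chain of a bunch is the disjoint union of the sets $G_i$ and of copies $\dot H_i=\{\dot h:h\in H_i\}$, with $\dot H_1$ omitted in the odd case.
An embedding $(F_i)$ acts on this chain by $g\mapsto F_i(g)$ and $\dot h\mapsto\dot k$, where $k=F_i(h)$.
\end{theorem}

This is a special case of \cite[Theorem~8.1]{JeneiRep} and \cite[Theorem~3.6]{JeneiCat}; see \cite[Section~3]{JeneiDense} for the description of embeddings.
In those papers the layers are indexed by the positive idempotents, and the idempotent-symmetric chains are those with no layer of the kind denoted $\kappa_J$.
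We may index by $1,\dots,n$ because an embedding between two chains with exactly $n$ positive idempotents sends the $i$th of them to the $i$th.
The groups $G_i$ in the bunch of a chain are its \emph{canonical layer groups}.

\section{Amalgamation in one layer}\label{sec:one-layer}

\begin{lemma}\label{lem:one-layer}
Let $X,Y,Z$ be divisible $o$-groups, with $X$ an ordered subgroup of both $Y$ and $Z$.
Then $Y$ and $Z$ can be realized as ordered subgroups of one $o$-group $A$ in such a way that $Y\cap Z=X$.
\end{lemma}

\begin{proof}
Write $Z=X\oplus V$ as a vector space over $\mathbb Q$, and put $A=Y\oplus V$.
This space contains $Y$ and $Z$, and $Y\cap Z=X$.
The set
$$
 S=\{y+z:\ 0\leq y\in Y,\ \ 0\leq z\in Z,\ \ (y,z)\neq(0,0)\}
$$
is closed under addition.
It omits $0$: if $y+z=0$ with $y,z\geq0$, then $y=-z$ lies in $X$, where the two orders agree, so $y=z=0$.
By Zorn's lemma, $S$ is contained in a maximal subset $P\subseteq A$ that is closed under addition and omits $0$.

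Let $0\neq a\in A$.
If $a\notin P$, then by maximality the semigroup generated by $P\cup\{a\}$ contains $0$.
As $A$ is torsion-free, this means that $-ka\in P$ for some $k\geq1$.
If also $-a\notin P$, then likewise $\ell a\in P$ for some $\ell\geq1$, and we obtain the contradiction
$$
 0=\ell(-ka)+k(\ell a)\in P.
$$
So $P$ contains one of $a$ and $-a$, and it cannot contain both.
Hence $P$ is the set of strictly positive elements of a total group order on $A$.
Since $S\subseteq P$, the inclusions of $Y$ and $Z$ are embeddings.
\end{proof}

\section{The fixed-idempotent theorem}\label{sec:positive}

\begin{definition}\label{def:classes}
For $\varepsilon\in\{\odd,\eveni\}$, let $\Div_{\varepsilon,n}^{\Chain}$ consist of the members of $\Sym_{\varepsilon,n}^{\Chain}$ whose canonical layer groups are all divisible.
The distinguished subgroups $H_i$ need not be divisible.
\end{definition}

\begin{theorem}\label{thm:main}
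For every finite $n\geq1$, the classes
$$
 \Div_{\odd,n}^{\Chain},
 \qquad
 \Div_{\eveni,n}^{\Chain},
 \qquad\text{and}\qquad
 \Div_{\odd,n}^{\Chain}\cup\Div_{\eveni,n}^{\Chain}
$$
have the Strong Amalgamation Property, and in particular the Amalgamation Property.
\end{theorem}

\begin{proof}
Embeddings preserve and reflect the equation $f=t$, so it is enough to consider a V-formation in a single class $\Div_{\varepsilon,n}^{\Chain}$.
By Theorem~\ref{thm:representation}, we may regard it as a pair of inclusions $\mathcal X\subseteq\mathcal Y$ and $\mathcal X\subseteq\mathcal Z$ of $n$-layer bunches, with divisible layer groups $X_i,Y_i,Z_i$.
The transitions $\sigma_{ij}$ of $\mathcal Y$ and $\tau_{ij}$ of $\mathcal Z$ agree on $X_i$, and
\begin{equation}\label{eq:H}
 X_i\cap H_i^{\mathcal Y}=H_i^{\mathcal X}=X_i\cap H_i^{\mathcal Z}.
\end{equation}

For each $i$ separately, take an $o$-group $A_i\supseteq Y_i,Z_i$ with $Y_i\cap Z_i=X_i$, as in Lemma~\ref{lem:one-layer}.
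Let $L_i$ be the lexicographic product $A_n\times\dots\times A_i$.
For $i\leq j$, let $\pi_{ij}:L_i\to L_j$ delete the last $j-i$ coordinates.
Define homomorphisms $\varphi_i:Y_i\to L_i$ and $\psi_i:Z_i\to L_i$ by
$$
 \varphi_i(y)=(\sigma_{in}y,\dots,\sigma_{i,i+1}y,y),
 \qquad
 \psi_i(z)=(\tau_{in}z,\dots,\tau_{i,i+1}z,z).
$$
They have the following properties.
\begin{enumerate}[(a)]
\item They are $o$-group embeddings.
Indeed, the image of a strictly positive element has no negative coordinate, and its last coordinate is strictly positive.
\item $\pi_{ij}\varphi_i=\varphi_j\sigma_{ij}$ and $\pi_{ij}\psi_i=\psi_j\tau_{ij}$, by (B1).
\item $\varphi_i(y)=\psi_i(z)$ if and only if $y=z\in X_i$.
For necessity, compare last coordinates; for sufficiency, recall that the transitions agree on $X_i$.
\end{enumerate}

Now consider the ordered subgroups
$$
 W_i=\varphi_i(Y_i)+\psi_i(Z_i),
 \qquad
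 H_i^{\mathcal W}=\varphi_i(H_i^{\mathcal Y})+\psi_i(H_i^{\mathcal Z})
$$
of $L_i$.
Each $W_i$ is a sum of divisible groups, hence divisible.
By (b) and (B2), we have $\pi_{ij}(W_i)\subseteq H_j^{\mathcal W}\subseteq W_j$ for $i<j$.
In the odd case, $H_1^{\mathcal W}=W_1$.
Thus these groups, with the restrictions of the $\pi_{ij}$, form an $n$-layer bunch $\mathcal W$ of type $\varepsilon$, and its chain belongs to $\Div_{\varepsilon,n}^{\Chain}$.

Suppose that $\varphi_i(y)\in H_i^{\mathcal W}$.
The last coordinate gives $y=h+k$ with $h\in H_i^{\mathcal Y}$ and $k\in H_i^{\mathcal Z}$.
Then $k=y-h\in Y_i\cap Z_i=X_i$, so $k\in H_i^{\mathcal Y}$ by \eqref{eq:H}, and hence $y\in H_i^{\mathcal Y}$.
Therefore $\varphi_i^{-1}(H_i^{\mathcal W})=H_i^{\mathcal Y}$, and symmetrically $\psi_i^{-1}(H_i^{\mathcal W})=H_i^{\mathcal Z}$.
Together with (a) and (b), this shows that $(\varphi_i)$ and $(\psi_i)$ are bunch embeddings.
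They agree on $\mathcal X$ by (c), so Theorem~\ref{thm:representation} yields an amalgam in $\Div_{\varepsilon,n}^{\Chain}$.

Finally, by (c), an element in the images of both chains comes from some $y\in X_i$, or from some $\dot y$ with $y\in X_i\cap H_i^{\mathcal Y}=H_i^{\mathcal X}$.
Either way it comes from the chain of $\mathcal X$, so the amalgam is strong.
\end{proof}

\begin{remark}\label{rem:necessary}
Lemma~\ref{lem:one-layer} is itself a consequence of ordinary amalgamation in $\Div_{\eveni,1}^{\Chain}$, so every proof of the theorem establishes it.
To see this, amalgamate the even one-layer bunches $(G_1,H_1)=(Y,Y)$ and $(Z,X)$ over $(X,X)$.
An element common to the images of $Y$ and $Z$ lies in the distinguished subgroup of the amalgam, and hence comes from $X$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The $n$-layer theorem reduces, by an explicit formula, to $n$ unrelated amalgamations of divisible $o$-groups.
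The transitions cause no further difficulty, because they act on trajectories as projections.
This recovers \cite[Theorem~5.3]{JeneiAmalg} in full.
Strong amalgamation is not stated in that theorem, although it can also be read off the pushout construction used there.
The auxiliary results of \cite{JeneiAmalg} on infinitely many layers and on pure embeddings go beyond what the theorem requires, and we have not reproved them.

\end{document}
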